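\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\Oc{\Omega_{C^\circ}}
\def\Ln{\mathscr{L}_C}
\def\K{\mathscr{K}}
\def\hb{\overline{h}}
\def\Ct{\widetilde{C}}
\def\Vt{\widetilde{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The $L_p$ dual Minkowski problem for unbounded closed convex sets: all exponents and infinite measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C\subset\R^n$ be a pointed closed convex cone with nonempty interior. Ai, Yang and Ye asked which finite measures are $(p,q)$-th dual curvature measures of $C$-compatible sets, and gave the answer for $p\le0$ and $p<q$. We give the answer for all $p,q\in\R$. If $p\neq q$, every nonzero finite measure occurs. If $p=q$, the measures that occur, finite or not, are characterized by one inequality. For $q>1$ we also solve the problem for infinite measures, under growth conditions which in the plane are necessary and sufficient when $p<q$. Finally, for $p<q$, we determine the cones for which every finite measure admits a $C$-asymptotic solution, prove that such solutions are unique for arbitrary measures, and show that the class of solvable measures does not depend on $p$.
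\end{abstract}

\section{Introduction}

A Minkowski problem asks which measures on the sphere arise from convex sets by a given geometric construction. In the dual Brunn-Minkowski theory of convex bodies, the measures in question are the dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ} and their $L_p$ versions \cite{LYZ18}. A parallel theory for unbounded convex sets in a cone began with Schneider \cite{Sch18}. Its $L_p$, dual and $L_p$ dual branches were opened by Yang, Ye and Zhu \cite{YYZ}, by Li, Ye and Zhu \cite{LYZ24}, and by Ai, Yang and Ye \cite{AYY}.

Throughout, $n\ge2$ and $C\subset\R^n$ is a pointed closed convex cone with nonempty interior. Let $C^\circ$ be its polar cone, and put $\Omega_C=S^{n-1}\cap\inte C$ and $\Oc=S^{n-1}\cap\inte C^\circ$. A nonempty set $\A$ with $o\notin\A$ is \emph{$C$-compatible} (or a $C$-pseudo-cone) if it is the intersection of $C$ with closed halfspaces whose outer normals lie in $\Oc$. These sets form the family $\Ln$. For $\A\in\Ln$, $u\in\Oc$ and $v\in\Omega_C$, write
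\[
\hb_\A(u)=-\sup\{z\cdot u:z\in\A\},\qquad \rho_\A(v)=\min\{r>0:rv\in\A\}.
\]
Both functions are positive. For almost every $v$, the set $\A$ has a unique outer unit normal $\alpha_\A(v)$ at $\rho_\A(v)v$. The $q$-th dual volume and the $(p,q)$-th dual curvature measure of $\A$ are
\begin{equation}\label{def}
\Vt_q(\A)=\frac1n\int_{\Omega_C}\rho_\A(v)^q\,dv,\qquad
\Ct_{p,q}(\A,\eta)=\frac1n\int_{\alpha_\A^{-1}(\eta)}\hb_\A(\alpha_\A(v))^{-p}\rho_\A(v)^q\,dv,
\end{equation}
where $\eta$ is a Borel subset of the open set $\Oc$. Unlike \cite{AYY}, we keep the factor $1/n$ when $q=0$. The set $\A$ is \emph{$(C,q)$-close} if $\Vt_q(\A)<\infty$, and \emph{$(C,p,q)$-close} if $\Ct_{p,q}(\A,\Oc)<\infty$. The measure $\Ct_{p,q}(\A,\cdot)$ is always a Radon measure, that is, it is finite on compact subsets of $\Oc$. The following problem was posed in \cite{AYY} for finite measures.

\vskip 2mm\noindent\textbf{The $L_p$ dual Minkowski problem for $C$-compatible sets:} {\em For given $p,q\in\R$, which nonzero Radon measures $\mu$ on $\Oc$ have the form $\Ct_{p,q}(\A,\cdot)$ with $\A\in\Ln$?}
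\vskip 2mm

If $d\mu=f\,du$, this is the weak form of a Monge-Amp\`ere equation for $h=-\hb_\A$, namely
\[
(-h)^{1-p}\,(h^2+|\bar\nabla h|^2)^{\frac{q-n}{2}}\det(\bar\nabla^2h+hI)=nf\quad\text{on }\Oc .
\]
We call $\A$ \emph{$C$-asymptotic} if it satisfies the Dirichlet condition $\hb_\A(u)\to0$ as $u\to\partial\Oc$; see \cite{SZ} for the geometric meaning. The spherical distance from $u$ to $\partial\Oc$ is denoted by $\delta_C(u)$.

The main theorem of \cite{AYY} gives a solution for every nonzero finite $\mu$ when $p\le0$ and $p<q$. The case $p=0<q$ had been settled in \cite{LYZ24}. Further results for finite measures concern the lines $p=0$, $p=1$ and $q=n$. Schneider \cite{Sch26} treated $p=0>q$, even prescribing the measure on the closure of $\Oc$. For $p=1$, see \cite{Sch21} when $q=n$, and the weighted Minkowski theorems of \cite{Sch24w} and \cite{WXZZ} when $0<q<1$ and $1<q\le n$. Ai, Ye and Zhu \cite{AYZ} treated $q=n$ and $0<p<1$. Smooth data were studied by Chen and Tu \cite{CT}.

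Work on general infinite measures has concentrated on $q=n$. For $p=1$, Schneider \cite{Sch24} found a sufficient condition, and Semenov and Zhao \cite{SZ} solved the planar problem. Le \cite{Le} studied degenerate Monge-Amp\`ere equations with measure data, including the eigenvalue problem, which corresponds to $p=q=n$. In the present language, he obtained $C$-asymptotic solutions for $q=n$ if
\begin{equation}\label{Le}
1\le p<n\ \text{ and }\int\delta_C\,d\mu<\infty,\qquad\text{or}\qquad p>n\ \text{ and }\int\delta_C^{p/n}\,d\mu<\infty .
\end{equation}

Our first two theorems solve the problem of \cite{AYY} for all exponents.

\begin{theorem}\label{T1}
Let $p\ne q$ be real numbers. Every nonzero finite Borel measure on $\Oc$ equals $\Ct_{p,q}(\A,\cdot)$ for some $(C,p,q)$-close set $\A$.
\end{theorem}

When $p=q$, dilations leave the measure unchanged and an obstruction appears. With $\B$ ranging over the $(C,p)$-close sets, define
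\begin{equation}\label{tau}
\tau_p(\mu)=\sup_{\B}\frac{\int\hb_\B^{\,p}\,d\mu}{\Vt_p(\B)}\quad\text{if }p\ge0,\qquad
\tau_p(\mu)=\inf_{\B}\frac{\int\hb_\B^{\,p}\,d\mu}{\Vt_p(\B)}\quad\text{if }p<0 .
\end{equation}

\begin{theorem}\label{T2}
Let $p\in\R$. A nonzero Radon measure $\mu$ on $\Oc$ equals $\Ct_{p,p}(\A,\cdot)$ for some $\A\in\Ln$ if and only if $\tau_p(\mu)\le1$.
\end{theorem}

To measure the growth of an infinite measure, we replace $\delta_C$ by a function that reflects the shape of the cone. For $u\in\overline{\Oc}$ and $s>0$, let
\[
\Lambda_q(u)=\int_{\Omega_C}|u\cdot v|^{-q}\,dv,\qquad M_\mu(s)=\mu\big(\{u\in\Oc:\Lambda_q(u)\le s\}\big).
\]

\begin{theorem}\label{T3}
Let $q>1$, and let $\mu$ be a nonzero Borel measure on $\Oc$ with $M_\mu(s)<\infty$ for all $s$.
\begin{itemize}
\item[(i)] If $p<q$ and
\begin{equation}\label{dini}
\int_0^\infty\Big(\frac{M_\mu(s)}{s}\Big)^{\frac1{q-1}}\frac{ds}{s}<\infty,
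\end{equation}
then $\mu=\Ct_{p,q}(\A,\cdot)$ for some $\A\in\Ln$.
\item[(ii)] If $p=q$ and $M_\mu(s)=O(s)$ as $s\to\infty$, then for each sufficiently small $t>0$ there is $\A\in\Ln$ with $t\mu=\Ct_{p,q}(\A,\cdot)$.
\item[(iii)] If $p>q$ and $M_\mu(s)=o(s^{p/q})$ as $s\to\infty$, then $\mu=\Ct_{p,q}(\A,\cdot)$ for some $(C,q)$-close set $\A$.
\end{itemize}
\end{theorem}

The conditions in (i) and (ii) are also necessary when $n=2$. In every dimension, they are necessary for measures carried by an arc that ends at the normal of a facet of $C$ (Proposition \ref{nec}). For $n=q=2$, condition \eqref{dini} is the one found for $p=1$ in \cite{SZ}. In (iii), $o$ cannot be replaced by $O$, as Example \ref{ex} shows for $n=q=2$. We do not characterize all solvable infinite measures when $n\geq3$ and $p\ne q$.

The Dirichlet condition is governed by the same function $\Lambda_q$.

\begin{theorem}\label{T4}
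If
\begin{equation}\label{reg}
\Lambda_q(u)=\infty\quad\text{for all }u\in\partial\Oc,
\end{equation}
then the solutions in Theorem \ref{T1} and in Theorem \ref{T3} (i) and (iii) can be chosen $C$-asymptotic. If \eqref{reg} fails and $p<q$, then some nonzero finite measure is not the $(p,q)$-th dual curvature measure of any $C$-asymptotic set.
\end{theorem}

Condition \eqref{reg} holds for every cone if $q\ge n-1$. It is equivalent to $q\ge n-1$ for polyhedral cones and to $q\ge n/2$ for circular cones (Remark \ref{size}).

These theorems go beyond \eqref{Le} even for $q=n$. Since $\Lambda_n\ge c/\delta_C$, the second condition in \eqref{Le} implies the hypothesis of Theorem \ref{T3} (iii). For a circular cone, $\Lambda_n$ is comparable to $\delta_C^{-n/2}$. There we allow $\mu(\{\delta_C\ge t\})$ to grow like $t^{-a}$ for all $a<n/2$ if $p<n$, and for all $a<p/2$ if $p>n$, whereas \eqref{Le} requires $a<1$ and $a<p/n$, respectively. On general cones we do not claim that \eqref{dini} covers the first condition in \eqref{Le}.

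\begin{theorem}\label{T5}
Let $p<q$ and $\B\in\Ln$.
\begin{itemize}
\item[(i)] If $\A$ is $C$-asymptotic and $\Ct_{p,q}(\A,\cdot)\le\Ct_{p,q}(\B,\cdot)$, then $\B\subseteq\A$. In particular, a $C$-asymptotic set is determined by its $(p,q)$-th dual curvature measure.
\item[(ii)] If $\mu$ is a nonzero Borel measure with $\mu\le\Ct_{p,q}(\B,\cdot)$, then for every $p'<q$ there is $\A\in\Ln$ with $\mu=\Ct_{p',q}(\A,\cdot)$.
\end{itemize}
\end{theorem}

The uniqueness statements in \cite{AYY} concern $p=0$, polytopes, or $C^2$ support functions. For $q=n$, uniqueness is known for $p=1$ \cite{SZ}, and among $(C,n)$-close sets for $0\le p\le1$ \cite{Sch18,YYZ}. For $1<p<n=q$, Le \cite{Le} proved a comparison principle for measures with compact support or with a positive continuous density. Gu \cite{Gu} then proved uniqueness among solutions of finite energy when $\int\delta_C\,d\mu<\infty$, and asked whether finite energy is needed. Part (i) removes both of these assumptions. Part (ii) shows, for instance, that the surface area measures and the cone-volume measures of $C$-compatible sets form the same class.

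Section \ref{s2} fixes notation. Section \ref{s3} contains the estimates on which the existence proofs rest. Theorems \ref{T1}--\ref{T4} are proved in Section \ref{s4}, and Theorem \ref{T5} in Section \ref{s5}.

\section{Background and Preliminaries}\label{s2}

We refer to \cite{Roc} for standard facts on convex functions. Let $\A\in\Ln$. The definition of $\Ln$ gives
\begin{equation}\label{rh}
\rho_\A(v)=\sup_{u\in\Oc}\frac{\hb_\A(u)}{|u\cdot v|},\qquad v\in\Omega_C,
\end{equation}
and $u$ attains the supremum exactly when it is an outer normal at $\rho_\A(v)v$. Consequently
\begin{equation}\label{atom}
n\Ct_{p,q}(\A,\{u\})\le\hb_\A(u)^{q-p}\Lambda_q(u),\qquad\text{and}\qquad \hb_\A(u)^q\Lambda_q(u)\le n\Vt_q(\A)\ \text{ if }q>0 .
\end{equation}
By \eqref{def}, $\Ct_{p,q}(\lambda\A,\cdot)=\lambda^{q-p}\Ct_{p,q}(\A,\cdot)$ for $\lambda>0$.

As in \cite{SZ}, we work in an affine chart. The interiors of $C$ and $-C^\circ$ meet, so we can choose orthonormal coordinates $\R^n=\R^{n-1}\times\R$ with $(0,1)$ in both. Then
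\[
D=\{x\in\R^{n-1}:(x,-1)\in\inte C^\circ\}
\]
is a bounded open convex set containing $0$, and $C=\{(y,s):s\ge h_D(y)\}$, where $h_D(y)=\sup_{x\in D}x\cdot y$. We identify $\overline D$ with $\overline{\Oc}$ through $x\mapsto(x,-1)/\langle x\rangle$, where $\langle x\rangle=\sqrt{1+|x|^2}$. Functions and measures on $\Oc$ are thus also regarded as defined on $D$.

The notation $a\lesssim a'$ means $a\le ca'$ with $c$ depending only on $D$, $p$ and $q$, and $a\asymp a'$ means $a\lesssim a'\lesssim a$. Let $B_r\subset\R^{n-1}$ be the closed ball of radius $r$ about $0$, and fix $r_0,R_0>0$ with $B_{r_0}\subset D\subset B_{R_0}$.

To $\A\in\Ln$ we attach
\begin{gather*}
w(x)=\langle x\rangle\hb_\A(x)=\inf_{(y,s)\in\A}(s-x\cdot y),\qquad b=\sup_Dw,\\
\varphi(y)=\sup_{x\in D}\big(x\cdot y+w(x)\big),\qquad X(y)=(y,\varphi(y)),\\
N(x)=\{y\in\R^{n-1}:\varphi(y)=x\cdot y+w(x)\},\qquad N(E)=\bigcup_{x\in E}N(x).
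\end{gather*}
These objects carry subscripts when several sets are present. The function $w$ is positive and concave on $D$, the set $\A$ is the epigraph of $\varphi$, and $N(x)\neq\emptyset$ is the subdifferential of $-w$ at $x$. Conversely, every positive concave function on $D$ arises from some $\A\in\Ln$. The set $\A$ is $C$-asymptotic exactly when $w$ extends continuously by zero to $\overline D$.

Concavity on the segment from $x$ to $-r_0x/R_0$ gives $w(0)\ge r_0b/(r_0+R_0)$. Since $\max\{w(0),h_D\}\le\varphi\le b+h_D$, it follows that
\begin{equation}\label{basic}
w(0)\asymp b=\varphi(0),\qquad |X(y)|\asymp b+|y|,\qquad \hb_\A\le b\lesssim\rho_\A .
\end{equation}
For $x\in\overline D$, let $P_x=\{y:h_D(y)-x\cdot y\le1\}$, the polar set of $D-x$. It contains $B_{1/(2R_0)}$. For $x\in D$, the inequality $\varphi\ge h_D$ and the definition of $P_x$ give
\begin{equation}\label{NP}
N(x)\subseteq w(x)P_x,\qquad P_x\subseteq B_{1/\dist(x,\partial D)} .
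\end{equation}

Let $\omega\subset\Oc$ be compact and nonempty, and let $C^+(\omega)$ be the set of positive continuous functions on $\omega$. The Wulff shape of $f\in C^+(\omega)$ is $[f]=\{z\in C:z\cdot u\le-f(u)\text{ for all }u\in\omega\}$. These are the sets \emph{$C$-determined} by $\omega$, and they form the family $\K(C,\omega)$. One has $\hb_{[f]}\ge f$ on $\omega$ and
\begin{equation}\label{wulff}
\rho_{[f]}(v)=\max_{u\in\omega}\frac{f(u)}{|u\cdot v|}.
\end{equation}
Now $|u\cdot v|$ is bounded away from zero on $\omega\times\Omega_C$, and $w\ge\eps w(0)$ on $(1-\eps)D$. Hence there is $c_\omega>0$ such that
\begin{equation}\label{loc}
\hb_\A\ge c_\omega b\ \text{ on }\omega\quad(\A\in\Ln),\qquad\quad \rho_\A\le b/c_\omega\ \text{ on }\Omega_C\quad(\A\in\K(C,\omega)).
\end{equation}
Every $C$-determined set is $C$-asymptotic, by \eqref{rh}, \eqref{loc} and the fact that $\inf_{v\in\Omega_C}|u\cdot v|\to0$ as $u\to\partial\Oc$.

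\section{The \texorpdfstring{$(p,q)$}{(p,q)}-th dual curvature measure and a priori estimates}\label{s3}

For $\A\in\Ln$ and a Borel set $E\subseteq D$, put
\[
\sigma(E)=\int_{N(E)}|X(y)|^{q-n}\,dy .
\]
Since $N(E)$ and $(\nabla\varphi)^{-1}(E)$ differ by a null set, $\sigma$ is a Borel measure on $D$. For $q=n$ it is the Monge-Amp\`ere measure of $-w$.

\begin{lemma}\label{chart}
For $\A\in\Ln$ and $p,q\in\R$,
\begin{equation}\label{form}
n\,d\Ct_{p,q}(\A,\cdot)=\hb_\A^{\,-p}\,w\,d\sigma=\langle x\rangle^pw^{1-p}\,d\sigma .
\end{equation}
For $x\in\overline D$,
\begin{equation}\label{Lam}
\Lambda_q(x)\asymp\int_{P_x}(1+|y|)^{q-n}dy\gtrsim1,\qquad\text{and}\qquad\Lambda_q(x)\asymp\int_{P_x}|y|^{q-n}dy\ \text{ if }q>1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is differentiable at $y$ and $x=\nabla\varphi(y)\in D$. Then $(x,-1)/\langle x\rangle$ is the only outer unit normal at $X(y)$, so $X(y)\in\inte C$. The map $y\mapsto X(y)/|X(y)|$ has Jacobian $(\varphi(y)-x\cdot y)|X(y)|^{-n}=w(x)|X(y)|^{-n}$ there. Changing variables in \eqref{def} gives \eqref{form}.

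Next, $Y(y)=(y,1+x\cdot y)$ maps $P_x$ onto $\{z\in C:z\cdot(x,-1)=-1\}$, whose radial projection is $\Omega_C$ up to a null set. The Jacobian of $Y/|Y|$ is $|Y|^{-n}$. Thus $\Lambda_q(x)=\langle x\rangle^q\int_{P_x}|Y|^{q-n}dy$, where $|Y(y)|\asymp1+|y|$. The remaining claims hold because $P_x\supseteq B_{1/(2R_0)}$ and $|y|^{q-n}$ is locally integrable on $\R^{n-1}$ for $q>1$.
\end{proof}

\begin{remark}\label{size}
For $x\in D$, the convex set $P_x$ contains a fixed ball and a point of norm $1/\dist(x,\partial D)$. This gives $\Lambda_n\gtrsim1/\delta_C$. For $x\in\partial D$, it contains a half-cylinder over an $(n-2)$-dimensional ball, so $\Lambda_q(x)=\infty$ if $q\ge n-1$. If $x$ is in the relative interior of a facet of $D$, then $P_x$ is also contained in such a half-cylinder, so $\Lambda_q(x)<\infty$ if $q<n-1$. For a circular cone, slicing a base of $C$ by parallel hyperplanes gives $\Lambda_q(u)\asymp\int_0^1(\delta_C(u)+t)^{-q}\,t^{n/2-1}dt$. These facts justify the statements about $\Lambda_q$ in the introduction.
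\end{remark}

The next lemma is a form of the selection theorem of \cite{Sch24}, combined with the continuity of the measures (compare \cite{AYZ}).

\begin{lemma}\label{comp}
Let $\A_j\in\Ln$ satisfy $0<\inf b_j\le\sup b_j<\infty$. Then there is $\A\in\Ln$ such that, along a subsequence, $w_j\to w$ locally uniformly, $b_j\to b$, and
\[
\int g\,d\Ct_{p,q}(\A_j,\cdot)\to\int g\,d\Ct_{p,q}(\A,\cdot)
\]
for every continuous function $g$ with compact support in $D$.
\end{lemma}

\begin{proof}
A subsequence of $(w_j)$ converges locally uniformly to a concave function $w\geq0$. By \eqref{basic}, $w(0)>0$. So $w$ is positive and defines a set $\A\in\Ln$. The function $x\mapsto x\cdot y+w_j(x)$ is concave and positive at $0$. Therefore
\[
(1-\eps)\varphi_j(y)\le\sup_{x\in(1-\eps)D}\big(x\cdot y+w_j(x)\big)\le\varphi_j(y),\qquad 0<\eps<1,
\]
and the same holds for $w$ and $\varphi$. Hence $\varphi_j\to\varphi$ pointwise. In particular $b_j\to b$, and $\nabla\varphi_j\to\nabla\varphi$ almost everywhere \cite[Theorem 24.5]{Roc}.

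The functions $g_j=g\langle x\rangle^pw_j^{1-p}$, extended by zero, converge uniformly to $g\langle x\rangle^pw^{1-p}$. By \eqref{form},
\[
n\int g\,d\Ct_{p,q}(\A_j,\cdot)=\int_{\R^{n-1}}g_j(\nabla\varphi_j(y))\,|X_j(y)|^{q-n}\,dy .
\]
By \eqref{basic} and \eqref{NP}, the integrands are uniformly bounded and vanish outside a fixed ball. Dominated convergence completes the proof.
\end{proof}

Part (b) of the following lemma is the cone comparison behind Aleksandrov's maximum principle. For $t>0$, write $I(t)=\sigma(\{w>t\})$.

\begin{lemma}\label{mass}
Let $p,q\in\R$ and $\A\in\Ln$. In (b)--(d), assume that $\A$ is $C$-asymptotic.
\begin{itemize}
\item[(a)] For compact $\omega\subset D$, one has $\Ct_{p,q}(\A,\omega)\le c\,b^{q-p}$ with $c$ independent of $\A$.
\item[(b)] $I(t)$ is finite, and $(w(x)-t)\inte P_x\subseteq N(\{w>t\})$ whenever $w(x)>t>0$.
\item[(c)] $\Ct_{p,q}(\A,\Oc)\gtrsim b^{q-p}$.
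\item[(d)] If $q>1$, there is a constant $c_1=c_1(D,q)$ such that
\[
(w(x)-t)^{q-1}\Lambda_q(x)\le c_1I(t)\qquad\text{whenever }0<t\le b/2\text{ and }w(x)>t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{NP}, $N(\omega)\subseteq B_{b/\dist(\omega,\partial D)}$. So $\sigma(\omega)\le c\,b^{q-1}$ by \eqref{basic}. Now use \eqref{loc} and \eqref{form}.

(b) The set $\{w>t\}$ is relatively compact in $D$, so $I(t)<\infty$. Suppose that $h_D(y)-x\cdot y<w(x)-t$, and let $z$ maximize $z\cdot y+w(z)$ over $\overline D$. Then
\[
z\cdot y+w(z)\ge x\cdot y+w(x)>h_D(y)+t .
\]
Hence $w(z)>t$, so $z\in D$ and $y\in N(z)$.

(c) Apply (b) at a maximum point of $w$. It shows that $N(\{w>b/2\})$ contains the interior of $B_{b/(4R_0)}$, whence $I(b/2)\gtrsim b^{q-1}$. Since $w\asymp b$ on $\{w>b/2\}$, the claim follows from \eqref{form}.

(d) Put $G=N(\{w>t\})$. By \eqref{basic}, $I(t)\gtrsim\int_{G\setminus B_b}|y|^{q-n}dy$. Also $I(t)\ge I(b/2)\gtrsim b^{q-1}\asymp\int_{B_b}|y|^{q-n}dy$. Adding these bounds and using (b), we get
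\[
I(t)\gtrsim\int_G|y|^{q-n}dy\ge(w(x)-t)^{q-1}\int_{P_x}|y|^{q-n}dy .
\]
It remains to apply \eqref{Lam}.
\end{proof}

We draw two consequences from part (d). The first is a pointwise bound in terms of
\[
W_\mu(a)=\int_a^\infty\Big(\frac{M_\mu(s)}s\Big)^{\frac1{q-1}}\frac{ds}s .
\]
Its form is suggested by the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. The proof is a level set argument of De Giorgi type, as used for complex Monge-Amp\`ere equations by Ko\l odziej \cite{Kol}.

\begin{proposition}\label{wolff}
Let $q>1$ and $p\in\R$. If $\A$ is $C$-asymptotic and $\Ct_{p,q}(\A,\cdot)\le\mu$, then for all $x\in D$,
\begin{equation}\label{pw}
w(x)^{q-1}\lesssim\max\{w(x)^{p-1},b^{p-1}\}\;W_\mu(\Lambda_q(x))^{q-1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$, and put $t_0=w(x)/2$, $L=\Lambda_q(x)$ and $\gamma=1/(q-1)$. By \eqref{form}, we have $\sigma\le\beta\mu$ on $\{w>t_0/2\}$, where $\beta\asymp\max\{w(x)^{p-1},b^{p-1}\}$. On $[t_0/2,t_0]$ the function $I$ is positive, finite and nonincreasing. So this interval is the disjoint union of finitely many intervals
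\[
J_k=\{t\in[t_0/2,t_0]:2^kI(t_0)\le I(t)<2^{k+1}I(t_0)\},\qquad k\ge0 .
\]
Let $\ell_k$ be the length of $J_k$. We consider only those $k$ with $\ell_k>0$, and set
\[
s_k=2^{k+q}c_1I(t_0)\,\ell_k^{1-q}.
\]
Since $\ell_k\le t_0$, Lemma \ref{mass} (d) with $t=t_0$ gives $s_k\ge L$.

Choose $t<t'$ in $J_k$ with $t'-t=\ell_k/2$. If $w(z)>t'$, then Lemma \ref{mass} (d) gives $\Lambda_q(z)\le c_1I(t)(\ell_k/2)^{1-q}\le s_k$. Therefore $2^kI(t_0)\le I(t')\le\beta M_\mu(s_k)$. By the definition of $s_k$, this means that
\begin{equation}\label{lk}
\ell_k^{q-1}\le2^qc_1\beta\,\frac{M_\mu(s_k)}{s_k}.
\end{equation}

For $i\ge0$, let $G_i=\{k:2^iL\le s_k<2^{i+1}L\}$. Suppose that $G_i\neq\emptyset$, and let $m=\max G_i$. For $k\in G_i$ we have $(\ell_k/\ell_m)^{q-1}=2^{k-m}s_m/s_k\le2^{k-m+1}$. Also $M_\mu(s_m)/s_m\le4M_\mu(s)/s$ for $2^{i+1}L\le s\le2^{i+2}L$. Summing a geometric series and using \eqref{lk}, we obtain
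\[
\sum_{k\in G_i}\ell_k\lesssim\ell_m\lesssim\beta^\gamma\int_{2^{i+1}L}^{2^{i+2}L}\Big(\frac{M_\mu(s)}s\Big)^\gamma\frac{ds}s .
\]
Summation over $i$ yields $w(x)/4=\sum_k\ell_k\lesssim\beta^\gamma W_\mu(L)$, which is \eqref{pw}.
\end{proof}

The second consequence is a Sobolev type inequality, proved in the manner of Maz'ya's capacitary inequalities \cite{Maz}.

\begin{proposition}\label{sob}
Let $p\ge q>1$, and let $\nu$ be a Borel measure on $\Oc$ with $M_\nu(s)\le\kappa s^{p/q}$ for all $s>0$. Then every $C$-asymptotic $(C,q)$-close set $\A$ satisfies
\[
\int\hb_\A^{\,p}\,d\nu\lesssim\kappa\,\Vt_q(\A)^{p/q}.
\]
\end{proposition}

\begin{proof}
Put $E=\int_0^\infty I(t)\,dt=\int w\,d\sigma$. Then $E=n\Ct_{0,q}(\A,\Oc)\le n\Vt_q(\A)$, and $tI(t)\le E$ because $I$ is nonincreasing. For $0<t<b/2$, Lemma \ref{mass} (d) gives $\Lambda_q\le c_1t^{1-q}I(t)$ on $\{w>2t\}$. Hence
\[
\int w^p\,d\nu=p2^p\int_0^{b/2}t^{p-1}\nu(\{w>2t\})\,dt\lesssim\kappa\int_0^{b/2}(tI(t))^{\frac pq-1}I(t)\,dt\le\kappa E^{p/q}.
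\]
Since $\hb_\A\le w$, the inequality follows.
\end{proof}

\section{Existence of solutions to the \texorpdfstring{$L_p$}{Lp} dual Minkowski problem}\label{s4}

\subsection{The problem for \texorpdfstring{$C$}{C}-determined sets}

The following lemma is essentially contained in \cite[Section 4.1]{AYY} for $p\ne0$ and in \cite{LYZ24} for $p=0$. We include the proof because we need the extremal property in all of $\Ln$. Given a nonzero finite measure $\nu$, let $\|f\|_p$ be the $p$-th power mean of $f$ with respect to $\nu/\nu(\Oc)$. Let $\|\rho\|_q$ be the $q$-th power mean of $\rho$ with respect to normalized spherical measure on $\Omega_C$. The exponent $0$ indicates the geometric mean.

\begin{lemma}\label{cpt}
Let $p,q\in\R$, and let $\nu$ be a nonzero finite measure concentrated on a compact set $\omega\subset\Oc$. Then $Q(\B)=\|\hb_\B\|_p/\|\rho_\B\|_q$ attains its maximum over $\Ln$ at a set $\A\in\K(C,\omega)$ for which
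\[
\nu=\tau\,\Ct_{p,q}(\A,\cdot),\qquad\tau=\frac{\int\hb_\A^{\,p}\,d\nu}{\Vt_q(\A)} .
\]
Every dilate of $\A$ has the same properties.
\end{lemma}

\begin{proof}
By \eqref{wulff}, $F(f)=\|f\|_p/\|\rho_{[f]}\|_q$ is continuous on $C^+(\omega)$ and homogeneous of degree zero. We have $F(f)\le Q([f])$, and $Q(\B)\le F(\hb_\B|_\omega)$ by \eqref{rh}. Thus $\sup Q$ and $\sup F$ both equal the supremum of $F$ over $\{\hb_\B|_\omega:b_\B=1\}$. This set is compact by Lemma \ref{comp}, so it contains a maximizer $f=\hb_\B|_\omega$. Then $\A=[f]$ maximizes $Q$. Since $\A\supseteq\B$, we have $\hb_\A=f$ on $\omega$.

Every $u$ attaining the maximum in \eqref{wulff} is an outer normal at $\rho_\A(v)v$. So for almost every $v$ this $u$ is unique, and it equals $\alpha_\A(v)$. In particular $\Ct_{0,q}(\A,\cdot)$ is concentrated on $\omega$. Let $g$ be continuous on $\omega$. By \eqref{wulff}, for these $v$ the function $t\mapsto\log\rho_{[fe^{tg}]}(v)$ has Lipschitz constant at most $\max|g|$, and its derivative at $0$ is $g(\alpha_\A(v))$. Differentiating $\log F(fe^{tg})$ at $t=0$ gives
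\[
\frac{\int gf^p\,d\nu}{\int f^p\,d\nu}=\frac{\int g\,d\Ct_{0,q}(\A,\cdot)}{\Vt_q(\A)} .
\]
As $g$ is arbitrary, $\nu=\tau\Ct_{p,q}(\A,\cdot)$. The last assertion follows from homogeneity.
\end{proof}

\subsection{The problem for \texorpdfstring{$(C,p,q)$}{(C,p,q)}-close sets}\label{approx}

We use Schneider's approximation scheme \cite{Sch18,Sch21}. Let $\mu$ be a nonzero Radon measure on $\Oc$. Fix compact sets $\omega_1\subset\omega_2\subset\cdots\subset\Oc$ whose interiors cover $\Oc$, with $\mu(\omega_1)>0$. Let $\mu_j$ be the restriction of $\mu$ to $\omega_j$.

If $p\ne q$, Lemma \ref{cpt} and a dilation give $\A_j\in\K(C,\omega_j)$ with $\Ct_{p,q}(\A_j,\cdot)=\mu_j$. We call these sets the \emph{approximate solutions}. They are $C$-asymptotic, and Lemma \ref{mass} (a) with $\omega=\omega_1$ shows that
\begin{equation}\label{low}
\inf_jb_j^{q-p}>0 .
\end{equation}

\begin{lemma}\label{crit}
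If $p\neq q$ and $\sup_jb_j^{q-p}<\infty$, then a subsequence of the approximate solutions converges, in the sense of Lemma \ref{comp}, to a set $\A\in\Ln$ with $\Ct_{p,q}(\A,\cdot)=\mu$.
\end{lemma}

\begin{proof}
By \eqref{low} and the hypothesis, $(b_j)$ is bounded and bounded away from zero, whatever the sign of $q-p$. So Lemma \ref{comp} applies. On each compact subset of $\Oc$ we have $\mu_j=\mu$ for large $j$, which identifies the limit measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{mass} (c) gives $b_j^{q-p}\lesssim\mu_j(\Oc)\le\mu(\Oc)$. So Lemma \ref{crit} yields a solution. It is $(C,p,q)$-close because $\mu$ is finite.
\end{proof}

\begin{remark}
If $p\le1$ and $q<1$, then $\Ct_{p,q}(\A,\Oc)\lesssim b^{1-p}\int_{\R^{n-1}}(b+|y|)^{q-n}dy<\infty$ for all $\A\in\Ln$. In this range, the finiteness assumed in Theorem \ref{T1} is therefore also necessary.
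\end{remark}

\subsection{The problem for \texorpdfstring{$p=q$}{p=q}}

Here the factor $\tau$ in Lemma \ref{cpt} cannot be removed by a dilation. We adjust it by adding a point mass that escapes to $\partial\Oc$. This device is borrowed from the Allegretto-Piepenbrink theory of positive solutions of elliptic equations; compare \cite{PT}.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\mu=\Ct_{p,p}(\A,\cdot)$. If $p\ge0$, then by \eqref{def} and \eqref{rh}, every $\B\in\Ln$ satisfies
\[
\int\hb_\B^{\,p}\,d\mu=\frac1n\int_{\alpha_\A^{-1}(\Oc)}\Big(\frac{\hb_\B(\alpha_\A(v))}{|\alpha_\A(v)\cdot v|}\Big)^pdv\le\Vt_p(\B).
\]
If $p<0$, then $\int\hb_\A^{\,p}\,d\mu=\Ct_{0,p}(\A,\Oc)\le\Vt_p(\A)<\infty$. In both cases $\tau_p(\mu)\le1$.

Conversely, let $\tau_p(\mu)\le1$, and let $\mu_j$ be as in Section \ref{approx}. Fix $j$, choose $u_j\in\Oc\setminus\omega_j$, and put $\omega=\omega_j\cup\{u_j\}$. For $m\ge0$, let $\nu_m$ be the sum of $\mu_j$ and a point mass $m$ at $u_j$.

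For the measure $\nu_m$, the quotient in \eqref{tau} is a positive constant times $Q(\B)^p$. By Lemma \ref{cpt} with $q=p$, the extremum $\tau_p(\nu_m)$ is therefore attained at a set $\A\in\K(C,\omega)$ with
\begin{equation}\label{EL}
\nu_m=\tau_p(\nu_m)\,\Ct_{p,p}(\A,\cdot).
\end{equation}
In particular, $\tau_p(\nu_m)$ is the supremum or the infimum, over $\B\in\K(C,\omega)$, of affine functions of $m$ with slopes $\hb_\B(u_j)^p/\Vt_p(\B)$. By \eqref{basic} and \eqref{loc}, these slopes lie between two positive constants. So $m\mapsto\tau_p(\nu_m)$ is continuous and tends to infinity.

Since $\tau_p(\nu_0)\le\tau_p(\mu)\le1$, there is $m\ge0$ with $\tau_p(\nu_m)=1$. Let $\A_j$ be the corresponding set in \eqref{EL}, dilated so that $b_j=1$. Then $\Ct_{p,p}(\A_j,\cdot)=\mu$ on $\omega_j$. By Lemma \ref{comp}, a subsequence converges to a set $\A\in\Ln$ with $\Ct_{p,p}(\A,\cdot)=\mu$.
\end{proof}

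\begin{remark}
If $\mu$ is nonzero and finite, then $0<\tau_p(\mu)<\infty$. One bound follows from $\sup\hb_\B\le\inf\rho_\B$, and the other by testing with a $C$-determined set if $p\geq0$ and with $C+(0,1)$ if $p<0$. Thus a positive multiple $t\mu$ is a $(p,p)$-th dual curvature measure exactly when $t\le1/\tau_p(\mu)$.
\end{remark}

\subsection{The problem for infinite measures}

\begin{proof}[Proof of Theorem \ref{T3}]
The measure $\mu$ is Radon because $\Lambda_q$ is bounded on compact subsets of $\Oc$. By \eqref{Lam}, $M_\mu(s)=0$ for small $s$.

(i) Apply Proposition \ref{wolff} to the approximate solution $\A_j$ at a maximum point of $w_j$. This gives $b_j^{q-p}\lesssim W_\mu(0)^{q-1}$, which is finite by \eqref{dini}. Lemma \ref{crit} yields a solution.

(ii) There is $\kappa$ with $M_\mu(s)\le\kappa s$ for all $s>0$. By Lemma \ref{cpt}, $\tau_p(\mu_j)$ is attained at a $C$-determined set. So $\tau_p(\mu_j)\lesssim\kappa$ by Proposition \ref{sob}, and $\tau_p(\mu)\lesssim\kappa$ by monotone convergence. Now apply Theorem \ref{T2} to $t\mu$.

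(iii) Let $\A_j\in\K(C,\omega_j)$ be the maximizer for $\mu_j$ from Lemma \ref{cpt}, normalized by $\Vt_q(\A_j)=1$. Then $\mu_j=\lambda_j\Ct_{p,q}(\A_j,\cdot)$, where $\lambda_j=\int\hb_{\A_j}^{\,p}d\mu_j$. Maximality gives $\lambda_j\ge\int\hb_{\A_1}^{\,p}d\mu_j\ge\lambda_1>0$, and Proposition \ref{sob} gives $\sup\lambda_j<\infty$. Moreover $b_j\lesssim1$ by \eqref{basic}.

Given $\eps>0$, choose $S$ such that $M_\mu(s)\le\eps s^{p/q}$ for $s\ge S$. Proposition \ref{sob} applies with $\kappa=\eps$ to the restriction of $\mu$ to $\{\Lambda_q>S\}$. Hence
\[
\lambda_1\le\lambda_j\le b_j^p\,M_\mu(S)+c\eps,
\]
with $c$ independent of $j$ and $\eps$. Taking $\eps=\lambda_1/(2c)$, we see that $\inf b_j>0$.

Pass to a subsequence along which $\lambda_j\to\lambda\in(0,\infty)$ and $\A_j$ converges to some $\A$ as in Lemma \ref{comp}. Then $\mu=\lambda\Ct_{p,q}(\A,\cdot)$. By \eqref{rh}, $\rho_\A\le\liminf\rho_{\A_j}$, so $\Vt_q(\A)\le1$ by Fatou's lemma. The set $\lambda^{1/(q-p)}\A$ is the required solution.
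\end{proof}

We turn to the sharpness of the growth conditions.

\begin{proposition}\label{nec}
Let $q>1$, $p\le q$, $\A\in\Ln$ and $\mu\le\Ct_{p,q}(\A,\cdot)$. Suppose that $n=2$, or that $\mu$ is concentrated on a geodesic arc from a point of $\Oc$ to the outer unit normal of an $(n-1)$-dimensional face of $C$. Then \eqref{dini} holds if $p<q$, and $M_\mu(s)=O(s)$ if $p=q$.
\end{proposition}

\begin{proof}
If $n=2$, then $\Oc$ is the union of two such arcs. Both conclusions are stable under sums of measures, so it suffices to treat one arc. In the chart it is a segment $x_t=x_0-te$, $0<t\le1$, where $x_0\in\partial D$, $x_1\in D$ and $e=x_0-x_1$. The cone $\Gamma=\{y:h_D(y)=x_0\cdot y\}$ has interior points. In this proof, constants may depend on $\A$ and on the segment.

Since $P_{x_t}\supseteq\Gamma\cap B_{1/(t|e|)}$, formula \eqref{Lam} gives $\Lambda_q(x_t)\ge c_0t^{1-q}$ for some $c_0>0$. Put $m(t)=\mu(\{x_r:t\le r\le1\})$. Then $M_\mu(s)=0$ for $s<c_0$, and
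\begin{equation}\label{Mm}
M_\mu(c_0t^{1-q})\le m(t),\qquad0<t\le1 .
\end{equation}

The function $f(t)=w(x_t)$ is positive and concave. Let $f$ be differentiable at $t$, and let $y\in N(x_r)$ with $t\le r\le1$. Then $e\cdot y$ is a supergradient of $f$ at $r$, so $e\cdot y\le f'(t)$. With $a^+=\max\{a,0\}$, it follows that
\[
\dist(x_1,\partial D)\,|y|\le\varphi(y)-x_1\cdot y=(1-r)\,e\cdot y+f(r)\le f'(t)^++b .
\]
Hence $\sigma(\{x_r:t\le r\le1\})\le c\,(1+f'(t)^+)^{q-1}$. For $t\le r\le1$ we also have $b\ge f(r)\ge\min\{f(t),f(1)\}\ge f(t)f(1)/b$. So \eqref{form} gives, for almost every $t$,
\[
m(t)^{\frac1{q-1}}\le c\,f(t)^{-\beta}\big(1+f'(t)^+\big),\qquad\beta=\frac{(p-1)^+}{q-1}.
\]
By concavity, $f(t)\ge tf(1)$ and $f'(t)\le f(t)/t$.

If $p<q$, then $\beta<1$ and $\int_0^1f^{-\beta}(f')^+dt\le b^{1-\beta}/(1-\beta)$. Thus $m^{1/(q-1)}$ is integrable on $(0,1)$. By \eqref{Mm} and the substitution $s=c_0t^{1-q}$, this gives \eqref{dini}. If $p=q$, then $\beta=1$ and $m(t)\le ct^{1-q}$, so $M_\mu(s)=O(s)$.
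\end{proof}

\begin{example}\label{ex}
Let $n=q=2<p$. Then $D$ is an interval $(a,a+2l)$, and $\sigma=-w''$. The measure
\[
d\mu=\tfrac12\langle x\rangle^p\dist(x,\partial D)^{-1-p/2}\,dx
\]
satisfies $M_\mu(s)=O(s^{p/2})$. We claim that it is not of the form $\Ct_{p,2}(\A,\cdot)$.

Otherwise, by \eqref{form}, $w$ is a positive $C^2$ solution of $-w''=\dist(x,\partial D)^{-1-p/2}w^{p-1}$. The classical Emden-Fowler substitution $w(a+r)=\sqrt r\,\psi(\log r)$ gives
\[
\psi''=\psi/4-|\psi|^{p-2}\psi\quad\text{on }(-\infty,\log l].
\]
The energy $(\psi')^2/2-\psi^2/8+|\psi|^p/p$ is constant. Each positive level set of the energy is a closed curve without equilibria that meets $\{\psi<0\}$. A solution on such a curve is periodic and changes sign. So the energy is nonpositive, and hence $|\psi'|<\psi/2$. This gives $w'(a+l)=l^{-1/2}(\psi/2+\psi')(\log l)>0$. The same argument from the right endpoint gives $w'(a+l)<0$, a contradiction.
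\end{example}

\subsection{The problem for \texorpdfstring{$C$}{C}-asymptotic sets}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume \eqref{reg}. By Fatou's lemma, $\Lambda_q$ is lower semicontinuous on $\overline D$, so $\Lambda_q(x)\to\infty$ as $x\to\partial D$.

In Theorem \ref{T3} (iii), the solution is $C$-asymptotic by the second inequality in \eqref{atom}. In Theorem \ref{T3} (i), estimate \eqref{pw} passes from the approximate solutions to their limit. Since $W_\mu(\Lambda_q(x))\to0$ and $q>\max\{1,p\}$, it gives $w(x)\to0$ as $x\to\partial D$.

In Theorem \ref{T1}, the numbers $b_j$ lie between two positive constants. Let $\eps>0$ and $w(x)>2\eps$. Then $w_j(x)>2\eps$ for large $j$. By \eqref{Lam}, Lemma \ref{mass} (b) and \eqref{form},
\[
\Lambda_q(x)\le c\int_{\eps P_x}(b_j+|y|)^{q-n}dy\le c'\sigma_j(\{w_j>\eps\})\le c''\mu(\Oc),
\]
where the constants depend on $\eps$ but not on $x$ or $j$. So $\{w>2\eps\}$ is relatively compact in $D$, and the solution is $C$-asymptotic.

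Now let $p<q$, and suppose that $\Lambda_q(x_0)<\infty$ for some $x_0\in\partial D$. Take numbers $1/2\ge t_1>t_2>\cdots$ tending to $0$, to be specified below. Let $\mu$ be the probability measure with mass $2^{-k}$ at $z_k=(1-t_k)x_0$ for each $k\geq1$. Since $h_D\geq 0$, we have $h_D(y)-z_k\cdot y\ge\frac12(h_D(y)-x_0\cdot y)$. Thus $P_{z_k}\subseteq2P_{x_0}$, and $\Lambda_q(z_k)\lesssim\Lambda_q(x_0)$ by \eqref{Lam}.

Suppose that $\A$ is $C$-asymptotic and $\Ct_{p,q}(\A,\cdot)=\mu$. The positive numbers $b^*,\beta_k,\eps_k,R_k$ below depend neither on $\A$ nor on the sequence $(t_k)$. By Lemma \ref{mass} (c) and the first inequality in \eqref{atom},
\[
\beta_k\le w(z_k)\le b\le b^* .
\]
Then \eqref{form} and \eqref{basic} give $\int_{N(z_k)}(1+|y|)^{q-n}dy\ge\eps_k$. By \eqref{NP}, $N(z_k)$ lies in $2b^*P_{x_0}$, and $(1+|y|)^{q-n}$ is integrable over this set. Choose $R_k$ so that its integral over $2b^*P_{x_0}\setminus B_{R_k}$ is less than $\eps_k$. Then $N(z_k)$ contains a point $y_k$ with $|y_k|\le R_k$. For $k\ge2$, this yields
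\[
w(z_{k-1})\le w(z_k)+(z_k-z_{k-1})\cdot y_k\le w(z_k)+t_{k-1}|x_0|R_k .
\]
Choose $(t_k)$ so that $|x_0|\sum_{k\ge2}t_{k-1}R_k\le\beta_1/2$. Then $w(z_k)\ge\beta_1/2$ for all $k$. Since $z_k\to x_0$, this contradicts the assumption that $\A$ is $C$-asymptotic.
\end{proof}

\section{Uniqueness of solutions to the \texorpdfstring{$L_p$}{Lp} dual Minkowski problem}\label{s5}

Some boundary condition is needed for uniqueness, since $\A$ and $\A+z$ have the same $(1,n)$-th dual curvature measure for every $z\in C$. The restriction on $p$ cannot be dropped either: dilates give counterexamples for $p=q$, and Gu \cite{Gu} gave counterexamples for $p>q=n\geq3$.

The usual argument dilates one set until it touches the other, as in \cite{LYZ18,AYY}. For general unbounded sets, however, $w_\A/w_\B$ need not attain its supremum. We therefore compare $w_\A$ with $\Phi_\eps(w_\B)$, where $\eps>0$ and
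\[
\Phi_\eps(s)=(s^\theta+\eps)^{1/\theta},\qquad
\theta=\begin{cases}1,&p\le1,\\[1mm] \dfrac{q-p}{q-1},&1<p<q.\end{cases}
\]
The power $\theta$ is the analogue of the one used for sublinear elliptic equations by Brezis and Kamin \cite{BK}. Note that $\Phi_\eps'(s)=(\Phi_\eps(s)/s)^{1-\theta}$. So $\Phi_\eps$ is increasing and concave, and it is strictly concave if $\theta<1$.

\begin{lemma}\label{touch}
Let $p<q$, $p'\in\R$ and $\eps>0$. Let $\A$ be $C$-asymptotic and $\B\in\Ln$, with $\Ct_{p',q}(\A,\cdot)\le\Ct_{p,q}(\B,\cdot)$. Then $w_\A/\Phi_\eps(w_\B)$ attains its maximum $\lambda$ on $D$, and at some maximum point $x$,
\begin{equation}\label{key}
\lambda^{q-p}\le K_\eps\,\hb_\A(x)^{p'-p},\qquad\text{where}\quad K_\eps=\Big(1+\frac{\eps\,b_\B^{1-\theta}}{w_\B(0)}\Big)^{|q-n|}.
\end{equation}
\end{lemma}

\begin{proof}
The maximum exists because $w_\A$ vanishes on $\partial D$ and $\Phi_\eps\ge\eps^{1/\theta}$. Let $s_0$ be the value of $w_\B$ at a maximum point. The tangent line of $\lambda\Phi_\eps$ at $s_0$ is $s\mapsto a(s+c)$, where
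\[
a=\lambda\big(\Phi_\eps(s_0)/s_0\big)^{1-\theta},\qquad c=\eps s_0^{1-\theta}.
\]
Hence $w_\A\le\lambda\Phi_\eps(w_\B)\le a(w_\B+c)$ on $D$. The set $Z=\{w_\A=a(w_\B+c)\}$ is nonempty and compact, and it consists of maximum points. We claim that
\begin{equation}\label{onZ}
a^{q-1}\ge\lambda^{q-p}(w_\A/w_\B)^{p-1}\quad\text{on }Z .
\end{equation}
If $p\le1$, this follows from $a=\lambda\le w_\A/w_\B$. If $p>1$, strict concavity gives $w_\B=s_0$ and $w_\A=\lambda\Phi_\eps(s_0)$ on $Z$. Since $(1-\theta)(q-1)=p-1$, equality then holds in \eqref{onZ}.

For $0<\eta<ac$, consider the open sets
\[
U_\eta=\{x\in D:w_\A(x)>a(w_\B(x)+c)-\eta\},\qquad
Y_\eta=\{y:\varphi_\A(ay)>a(\varphi_\B(y)+c)-\eta\}.
\]
The closures of the sets $U_\eta$ are compact in $D$, and they decrease to $Z$ as $\eta\to0$. If $x\in U_\eta$ and $y\in N_\B(x)$, then
\[
\varphi_\A(ay)\ge a\,x\cdot y+w_\A(x)>a(\varphi_\B(y)+c)-\eta .
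\]
So $N_\B(U_\eta)\subseteq Y_\eta$. For $z\in D\setminus U_\eta$ and every $y$, we have $a\,z\cdot y+w_\A(z)\le a(\varphi_\B(y)+c)-\eta$. Hence for $y\in Y_\eta$, the supremum defining $\varphi_\A(ay)$ is attained in $U_\eta$. So $aY_\eta\subseteq N_\A(U_\eta)$. As $Y_\eta$ is open and nonempty, $\sigma_\A(U_\eta)>0$.

For $y\in Y_\eta$ we have $w_\B(0)\le\varphi_\B(y)\le\varphi_\A(ay)/a\le\varphi_\B(y)+c$, and therefore
\[
1\le\frac{|X_\A(ay)|}{a|X_\B(y)|}\le1+\frac c{w_\B(0)} .
\]
Since $c\le\eps b_\B^{1-\theta}$, it follows that
\begin{equation}\label{lower}
\sigma_\A(U_\eta)\ge a^{n-1}\int_{Y_\eta}|X_\A(ay)|^{q-n}dy\ge K_\eps^{-1}a^{q-1}\sigma_\B(U_\eta).
\end{equation}

On the other hand, the hypothesis and \eqref{form} give $d\sigma_\A\le g\,d\sigma_\B$, with the continuous function $g=\hb_\A^{\,p'-p}(w_\A/w_\B)^{p-1}$. Thus $\sigma_\B(U_\eta)>0$, and this number is finite because $U_\eta$ is relatively compact. So \eqref{lower} yields $a^{q-1}\le K_\eps\sup_{U_\eta}g$. Letting $\eta\to0$, we find $x\in Z$ with $a^{q-1}\le K_\eps g(x)$. Together with \eqref{onZ}, this proves \eqref{key}.
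\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(i) Lemma \ref{touch} with $p'=p$ gives $w_\A\le K_\eps^{1/(q-p)}\Phi_\eps(w_\B)$ on $D$. Letting $\eps\to0$, we get $w_\A\le w_\B$, that is, $\B\subseteq\A$. If both sets are $C$-asymptotic and have the same measure, their roles can be exchanged, and so $\A=\B$.

(ii) Let $\A_j$ be the approximate solutions for $\mu$ and the exponents $(p',q)$. Then $\Ct_{p',q}(\A_j,\cdot)\le\Ct_{p,q}(\B,\cdot)$. Apply Lemma \ref{touch} with $\eps=1$, and let $\lambda_j$ and $x_j$ be the resulting maximum and maximum point. The function $\Phi_1(w_\B)$ lies between two positive constants. Hence $b_j/\lambda_j$ and $\hb_{\A_j}(x_j)/\lambda_j$ lie between two positive constants independent of $j$. By \eqref{key}, the sequence $(\lambda_j^{q-p'})$ is bounded, and so is $(b_j^{q-p'})$. Lemma \ref{crit} now provides $\A\in\Ln$ with $\Ct_{p',q}(\A,\cdot)=\mu$.
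\end{proof}

\begin{remark}
After a translation, every bounded open convex set $D\subset\R^d$ arises from a cone in $\R^{d+1}$. Take $q=n=d+1$ and $p=s+1$. Then Theorem \ref{T5} (i) says that, for every real $s<d$ and every Radon measure $\nu$ on $D$, the problem
\[
\det D^2u=|u|^s\nu\ \text{ in }D,\qquad u=0\ \text{ on }\partial D
\]
has at most one nonzero convex Aleksandrov solution $u\in C(\overline D)$. For $0<s<d$, this answers the question of \cite{Gu} mentioned in the introduction.
\end{remark}

\end{document}
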